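\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pw}{\psi_{\mathrm w}}
\newcommand{\pr}{\psi_{\mathrm r}}

\begin{document}

\title[Boundary Vorticity Reaches the Bulk]{Boundary Vorticity Reaches the Bulk in the Forced 2D Viscosity Limit on a Bounded Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

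\begin{abstract}
The interior theory of the two-dimensional viscosity limit with no-slip boundary conditions rests on a hypothesis of Constantin and Vicol: the $L^p$ norms of the vorticity stay bounded on compact subsets of the domain. It has been open whether vorticity created at the wall can violate this hypothesis. We show that it can, for forced flows starting from rest, in every smooth bounded domain and for every $1<p<\infty$. The forces converge in $L^1_tW^{1,q}_x$ with $q>p$ and the velocities converge uniformly to an Euler flow, yet the $L^p$ norm of the vorticity on a prescribed ball diverges like a power of the viscosity. For $p<2$, divergence occurs on every ball for a generic force that does not depend on the viscosity. The proof shapes the boundary layer into a jet, lifts the jet by a long wave, and cuts it into circular vortices.
\end{abstract}

\maketitle

\section{Introduction}

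\noindent Let $\Omega\subset\R^2$ be a smooth bounded domain and $0<T<\infty$. We study the Navier--Stokes equations for a forced fluid that starts from rest and sticks to the wall,
\begin{equation}\label{NS}
\begin{aligned}
\p_tu^\nu+\DIV(u^\nu\otimes u^\nu)+\nabla P^\nu&=\nu\Delta u^\nu+f^\nu&&\text{in }(0,T)\times\Omega,\\
\DIV u^\nu&=0&&\text{in }(0,T)\times\Omega,\\
u^\nu|_{\p\Omega}=0,\qquad u^\nu|_{t=0}&=0.
\end{aligned}\tag{NS}
\end{equation}
The vorticity $\omega^\nu=\curl u^\nu$ obeys
\begin{equation}\label{NSV}
\p_t\omega^\nu+u^\nu\cdot\nabla\omega^\nu=\nu\Delta\omega^\nu+\curl f^\nu.\tag{NSV}
\end{equation}
As $\nu\to0$, the expected limit is a solution of the Euler equations
\begin{equation}\label{E}
\p_tu+\DIV(u\otimes u)+\nabla P=f,\qquad \DIV u=0,\qquad u\cdot n|_{\p\Omega}=0.\tag{E}
\end{equation}

If there is no boundary, or if $\omega^\nu$ vanishes on it, then \eqref{NSV} gives
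\begin{equation}\label{apriori}
\|\omega^\nu(t)\|_{L^p}\le\int_0^t\|\curl f^\nu(s)\|_{L^p}\diff s .
\end{equation}
Thus $L^1(0,T;W^{1,p})$ is the natural space for the forces. A no-slip wall creates vorticity and destroys \eqref{apriori}. Constantin and Vicol \cite{CV} proposed to keep the interior part of this bound as a hypothesis.

\begin{Ass}\label{ass}
For a given $p>1$ and every compact set $K\subset\Omega$,
\[
\sup_{\nu}\sup_{0<t<T}\|\omega^\nu(t)\|_{L^p(K)}<\infty .
\]
\end{Ass}

For $p=2$, they deduced that limits of $u^\nu$ are weak solutions of the Euler equations. Seis, Wiedemann and Wo\'znicki \cite{SWW} took up the unforced problem under the same hypothesis with $p>2$, to obtain strong interior convergence of the vorticity. They single out as open the question of whether, and in what amount, vorticity made at the wall can detach and build up in the bulk. If it could not, Assumption~\ref{ass} would be automatic for reasonable data. Our main result answers this question for forced flows.

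\begin{thm}\label{main}
Let $1<p<\infty$. There are $q>p$ and $\gamma>0$, depending only on $p$, with the following property. For every smooth bounded domain $\Omega$, every ball $B\subset\Omega$ and all $0<\tau<T$, there are smooth forces $f^\nu$, defined for all small $\nu>0$, such that the solutions of \eqref{NS} are smooth and satisfy
\begin{equation}\label{blowup}
\|\omega^\nu(t)\|_{L^p(B)}\ge\nu^{-\gamma}\qquad\text{for all }t\in[\tau,T],
\end{equation}
although
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f^\nu\to f$ in $L^1(0,T;W^{1,q}(\Omega))$, and $\curl f^\nu\to\curl f$ in $C^\infty([0,T]\times K)$ for every compact $K\subset\Omega$;
\item $u^\nu\to u$ uniformly on $[0,T]\times\overline\Omega$, where $u$ solves \eqref{E};
\item $u,f\in C([0,T];W^{1,r}(\Omega))$ for all $r<\infty$, and $u$ is smooth except at one point of $(0,T)\times\p\Omega$.
\end{enumerate}
If $p<2$, then $q<2$, and \eqref{blowup} also holds for a second family of smooth forces, which tends to zero in $L^1(0,T;W^{1,q}(\Omega))$.
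\end{thm}

Detachment also takes place for forces that do not depend on the viscosity, and it is even typical.

\begin{thm}\label{generic}
Let $p,q,\gamma$ be as in Theorem~\ref{main}, and let $d_\nu>0$ tend to zero as $\nu\to0$, however slowly. For every $f$ in a dense $G_\delta$ subset of $L^1(0,T;W^{1,q}(\Omega))$, the Leray solutions of \eqref{NS} with $f^\nu=f$ satisfy
\[
\limsup_{\nu\to0}\ \nu^{\gamma/2}\int_0^T\|\omega^\nu(t)\|_{L^p(\Omega_\nu)}\diff t=\infty
\]
in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $p<2$, and $\Omega_\nu=B$ is any ball in $\Omega$;
\item $p$ is arbitrary, and $\Omega_\nu=\{x\in\Omega:\dist(x,\p\Omega)>d_\nu\}$.
\end{enumerate}
\end{thm}

The large vorticity in these theorems comes from the wall, in a precise sense. With $u^\nu$ regarded as given, \eqref{NSV} is a linear equation. Split its solution into the part with source $\curl f^\nu$ and zero boundary values, and the part with no source and the boundary values of $\omega^\nu$. By \eqref{apriori}, the first part is bounded in $L^q(\Omega)$. Hence the divergence in \eqref{blowup} is due entirely to the second. Since $u^\nu$ converges uniformly, Theorem~\ref{main} also shows that Assumption~\ref{ass} is not necessary for the viscosity limit.

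We now compare with earlier work. Without boundaries, bounds like \eqref{apriori} lead to strong convergence of the vorticity \cite{CCS,CDE,NSW}. The same is true under Navier slip conditions for $p>2$ \cite{DW}. For no-slip walls, Kato \cite{Kato} characterized convergence of the velocity by the dissipation near the boundary. Kelliher \cite{Kel} showed that such convergence in general forces the $L^p(\Omega)$ norm of the vorticity to diverge, but this divergence may be confined to the wall. The known results on singularities of the Prandtl equations \cite{DM,KVW} and on instability of Prandtl layers \cite{GN} likewise concern layers of vanishing thickness. Detached vortices are observed numerically \cite{CB,NWKFS}. We know of no earlier proof that wall vorticity with unbounded $L^p$ norm arrives at a fixed distance from a smooth wall in a fixed time.

The closest positive result is due to Barker, Lopes Filho and Nussenzveig Lopes \cite{BLN}. From a local bound on $u^\nu$ in $L^{1+\eps}_tL^\infty_x$, they derive the bound of Assumption~\ref{ass} up to a short time depending on $K$. They note that their proof allows forces bounded in $L^1_tL^2_x$ with curl bounded in $L^1_tL^p_{loc}$. Theorem~\ref{main} shows that in this class the restriction to short times cannot be removed. The $L^1$ criterion of \cite{CLNV} is not affected, since the vorticity that we detach is small in $L^1$.

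Our results have two limitations. First, we use a force, and the question remains open for $f^\nu=0$. Second, to reach a fixed ball when $p\ge2$, we let the force depend on $\nu$, and we need a limit flow that fails to be Lipschitz at one boundary point.

The proof is an explicit construction with three ingredients.
\begin{enumerate}
\item Shaking the fluid along the wall at speed $V$ takes a force of size $V$ and creates vorticity of size $V/\sqrt\nu$. Under finitely many moment conditions, this layer becomes a jet with almost motionless fluid beneath it (Lemma~\ref{wall}).
\item A sufficiently long wave lifts the jet, locally, to any multiple of its thickness at negligible cost (Proposition~\ref{model}).
\item A piece of the lifted jet can be cut out and rolled into a ring, by a force whose curl is much smaller in $L^1_tL^p_x$ than the vorticity of the ring is in $L^p$ (Lemma~\ref{cut}).
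\end{enumerate}
A ring is radial, so it evolves by the heat equation, and any locally uniform flow carries it along at no extra cost.

Several tools are borrowed. The identity behind (2) is Prandtl's transposition theorem \cite{Pr}. Imposing moment conditions on a boundary layer recalls the well-prepared dissipation of \cite{CMS}. Prescribing a flow and reading off the force is the approach of \cite{BD}, and steering shear flows by small forces, in the energy norm, goes back to Shnirelman \cite{Sh}. For $p<2$ we use travelling Lamb--Chaplygin dipoles, which served as building blocks in \cite{BCK}.

\section{Preliminaries}

We write $d(x)=\dist(x,\p\Omega)$, $\nabla^\perp=(-\p_2,\p_1)$ and $\{\phi,\psi\}=\nabla^\perp\phi\cdot\nabla\psi$. A stream function $\psi$ has velocity $\nabla^\perp\psi$ and vorticity $\Delta\psi$. Its \emph{residual} is
\[
\cN_\nu\psi=\p_t\Delta\psi+\{\psi,\Delta\psi\}-\nu\Delta^2\psi,\qquad \cE\psi=\cN_0\psi .
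\]
We fix two smooth functions $\chi,\lambda:\R\to[0,1]$. The first is even, equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. The second is nondecreasing, with $\lambda=0$ on $(-\infty,\frac13]$ and $\lambda=1$ on $[\frac23,\infty)$. Constants implied by $\lesssim$ never depend on $\nu$ or on the large parameter $L$ introduced below.

Let $\mathbb P$ be the Leray projection. For $u=\nabla^\perp\psi$, put
\[
f_\nu[\psi]=\mathbb P(\p_tu+u\cdot\nabla u-\nu\Delta u).
\]
Then $\curl f_\nu[\psi]=\cN_\nu\psi$. If $\psi$ is smooth, $\psi|_{t=0}=0$ and $\nabla\psi=0$ on $\p\Omega$, then $u$ is the solution of \eqref{NS} with the smooth force $f_\nu[\psi]$.

\begin{lem}\label{force}
Let $\psi,G$ be smooth, with $\nabla\psi=0$ on $\p\Omega$ and $G$ compactly supported in $\Omega$. For $1<r<\infty$, at each time,
\[
\|f_\nu[\psi]-f_0[G]\|_{W^{1,r}}\lesssim\|\cN_\nu\psi-\cE G\|_{L^r}+\nu\|\nabla\Delta\psi\|_{L^\infty(\p\Omega)}.
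\]
\end{lem}

\begin{proof}
The difference is divergence-free and tangent to $\p\Omega$. By the classical div--curl estimate, its $W^{1,r}$ norm is controlled by the $L^r$ norm of its curl and by its circulations along the components of $\p\Omega$. The projection $\mathbb P$ does not change these circulations. Before projection, the difference equals $-\nu\nabla^\perp\Delta\psi$ on $\p\Omega$.
\end{proof}

We will often use the identity
\begin{equation}\label{sum}
\cN_\nu(\psi+G)=\cN_\nu\psi+\cN_\nu G+\{G,\Delta\psi\}+\{\psi,\Delta G\}.
\end{equation}
It shows that residuals add when the supports are disjoint. It also shows that a locally uniform flow carries any other flow for free: if $\nabla^\perp G=\dot z(t)$ near the support of $\psi(t,\cdot-z(t))$, then
\begin{equation}\label{carry}
\cN_\nu\big(\psi(t,\cdot-z(t))+G\big)=(\cN_\nu\psi)(t,\cdot-z(t))+\cN_\nu G .
\end{equation}

\section{Production of a jet at the wall}\label{sec:wall}

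Fix $0<t_1<T$ and an integer $m\ge3$. For $U\in C_c^\infty((0,t_1))$, let
\[
\Theta(t,y)=\int_0^tU(s)\frac{e^{-y^2/4(t-s)}}{\sqrt{\pi(t-s)}}\diff s,\qquad y\ge0 .
\]
This is the solution of $\p_t\Theta=\p_y^2\Theta$ with zero initial data and $\p_y\Theta(t,0)=-U(t)$. It is smooth on $[0,T]\times[0,\infty)$, and each of its derivatives is $O(e^{-y})$.

The profile $\Theta_1=\Theta(t_1,\cdot)$ is a power series in $y^2$. Its $j$-th coefficient is a nonzero multiple of $\int U(s)(t_1-s)^{-j-1/2}\diff s$. The functions $(t_1-s)^{-j-1/2}$ are linearly independent, so we can choose $U$ such that these integrals vanish for $j<m$ but not for $j=m$. Then $\Theta_1\not\equiv0$, and $\Theta_1$ vanishes to order $2m$ at the wall.

For large $L$, we truncate this profile, setting
\[
\Psi(y)=(1-\chi(Ly))\,\chi(20y/L)\,\Theta_1(y)\quad(y>0),\qquad \Psi(y)=0\quad(y\le0).
\]
By the vanishing at $y=0$ and the decay at infinity,
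\begin{equation}\label{profile}
\supp\Psi\subset[1/L,L/10],\qquad|\Psi^{(k)}(y)|\lesssim e^{-y}\quad(k\le4),
\end{equation}
and
\begin{equation}\label{trunc}
\|\Psi-\chi(\cdot/L)\Theta_1\|_{C^3([0,\infty))}\lesssim L^{3-2m}.
\end{equation}

Choose $d_0>0$ such that $d$ is smooth on $\{d\le3d_0\}$.

\begin{lem}\label{wall}
Let $\delta=\sqrt\nu$, let $L=\delta^{-\eps}$ with $0<\eps<1$ fixed, and let $0<V\le1$. For small $\nu$, the function
\[
\pw=V\Big[U(t)\,d\,\chi(d/d_0)+\delta\,\chi\big(d/(L\delta)\big)\,\Theta(t,d/\delta)\Big]
\]
satisfies $\nabla\pw=0$ on $\p\Omega$, and
\[
|\nabla\pw|+|\cN_\nu\pw|+\nu|\nabla\Delta\pw|\lesssim V\qquad\text{in }[0,T]\times\overline\Omega .
\]
For $t\ge t_1$, it is supported in $\{d\le2L\delta\}$.
\end{lem}

\begin{proof}
Write $\pw=F(t,d)$. Then $F'(t,0)=0$ and $|F^{(k)}|\lesssim V\delta^{1-k}$ for $k\ge1$. This gives the boundary condition and the first and third bounds. Since $\Delta\pw=F''+F'\Delta d$, we have
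\[
\{\pw,\Delta\pw\}=(F')^2\{d,\Delta d\}=O(V^2).
\]
The linear part of the residual is $\Delta(\p_tF-\nu F'')-\nu\Delta(F'\Delta d)$, and the second term is $O(\nu V\delta^{-2})=O(V)$. In the first term, the summand of $\pw$ containing $U$ contributes $O(V)$. The other summand solves the one-dimensional heat equation except where $L\le d/\delta\le2L$, so it contributes $O(V\delta^{-1}e^{-L})=O(V)$.
\end{proof}

\section{Cutting a ring out of the jet}\label{sec:model}

This section is about the Euler equations in flat geometry, with the thickness of the jet as the unit of length. Points are denoted by $(x,y)$. We use only \eqref{profile}, and we regard $\Psi(y)$ as a steady flow, so that $\cE\Psi=0$. The \emph{ring} is the radial function
\[
R(z)=\Psi\Big(\frac{L^2-|z|^2}{2L}\Big),\qquad z\in\R^2,
\]
which is supported in $\{|z|<L\}$. Its vorticity has $L^p$ norm of order $L^{1/p}$. By the \emph{cost} of a flow $\psi$ we mean $\int\|\cE\psi\|_{L^p}\diff t$. We want to produce a ring at a cost much smaller than $L^{1/p}$. At first we ignore the wall.

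\begin{lem}\label{cut}
There is $\sigma=\sigma(p)\in(0,1/p)$ such that, for large $L$, there is a smooth function $\phi_1$ on $\R\times\R^2$ with the following properties. It is supported in $\{|x|,|y|\le L^2/2\}$, vanishes for $t\le0$, and equals $R(x,y-100L)$ for $t\ge6L$. Moreover, $|\nabla^k\phi_1|\lesssim L^2$ for $k\le4$, $|\cE(\Psi+\phi_1)|\lesssim1$, and the cost of $\Psi+\phi_1$ is $\lesssim L^{1/p-\sigma}$.
\end{lem}

\begin{proof}
Put $\theta=L^{-(p-1)/(7p)}$ and $w=\theta L$. We build $\Psi+\phi_1$ in six phases, each of duration $w$. In each phase we restart the clock and write $\mu(t)=\lambda(t/w)$. Since $\mu$ is constant near $0$ and $w$, the phases join smoothly.

\emph{Coordinates.} On $S=(-\pi L,\pi L)\times(-L/4,L/4)$, and for $0\le\kappa\le1/L$, define
\[
Y_\kappa(\xi,\zeta)=\kappa^{-1}\big(\sqrt\rho\,\sin\kappa\xi,\ 1-\sqrt\rho\,\cos\kappa\xi\big),\qquad\rho=1-2\kappa\zeta,
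\]
with $Y_0=\mathrm{id}$. The map $Y_\kappa$ bends $S$ around the point $(0,1/\kappa)$. It is injective and depends smoothly on $\kappa$. The vectors $\p_\xi Y_\kappa$ and $\p_\zeta Y_\kappa$ are orthogonal and positively oriented, with lengths $\rho^{1/2}$ and $\rho^{-1/2}$. Hence $Y_\kappa$ preserves area and the bracket. In these coordinates, a function $J=a(\xi)\Psi(\zeta)$ has
\begin{equation}\label{lap}
\Delta J=a\,(\rho\Psi')'+\rho^{-1}a''\,\Psi .
\end{equation}
For $\kappa=1/L$, the function $\Psi(\zeta)$ is the ring centered at $(0,L)$.

All amplitudes $a(t,\xi)$ below satisfy $|\p_t^i\p_\xi^ja|\lesssim w^{-i-j}$, and their derivatives vanish outside a set of $\xi$ of length $O(w)$. For fixed $\kappa$, \eqref{lap} shows that $\p_t\Delta J$ and $\{J,\Delta J\}$ vanish outside this set and are $O(w^{-1}e^{-\zeta})$ on it. Over one phase, therefore,
\begin{equation}\label{ends}
\int_0^w\big(\|\p_t\Delta J\|_{L^p}+\|\{J,\Delta J\}\|_{L^p}\big)\diff t\lesssim w^{1/p}.
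\end{equation}
This covers the ends of all pieces that are at rest.

\emph{Phase 1: cutting.} Let
\[
a_0(x)=\lambda\Big(\frac{\pi L-|x|}{w}-1\Big),\qquad a_\pm(x)=\lambda\Big(\frac{\pm x-\pi L}{w}-1\Big).
\]
The flow $[1-\mu+\mu(a_0+a_++a_-)]\Psi(y)$ cuts the jet into three pieces. By \eqref{ends}, it costs $O(w^{1/p})$.

\emph{Phases 2 and 3: raising and bending the middle piece.} We use the maps
\[
X_t=(0,99L\mu)+Y_0\quad\text{in Phase 2},\qquad X_t=(0,99L)+Y_{\mu/L}\quad\text{in Phase 3}.
\]
Their images lie in $\{|x|<\pi L\}$ and in $\{y>98L\}$, respectively, so they miss the two outer pieces. Since $X_t$ preserves area and $S$ is simply connected, the velocity field of $X_t$ has a stream function $G_0\circ X_t^{-1}$, normalized by $G_0(t,0,0)=0$. By scaling,
\[
G_0=L^2w^{-1}\,\overline G(t/w,\xi/L,\zeta/L),
\]
where $\overline G$ is smooth up to the boundary and independent of $L$. We replace the middle piece by $J+G$, where
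\[
J=(a_0\Psi)\circ X_t^{-1},\qquad G=\Big[\lambda\Big(\frac{\pi L-|\xi|}{w}\Big)\chi\Big(\frac{9\zeta}{L}\Big)G_0\Big]\circ X_t^{-1}
\]
are extended by zero. The cutoff in $G$ is compactly supported in $S$ and equals $1$ near the support of $a_0\Psi$. We have
\begin{equation}\label{Gbounds}
|\nabla^kG|\lesssim L^2w^{-1-k},\qquad|\p_t\Delta G|\lesssim L^3w^{-5},\qquad\text{so}\qquad|\cE G|\lesssim L^4w^{-6}.
\end{equation}
The support of $G$ has area $O(L^2)$, so $G$ costs $O(\theta^{-5}L^{2/p-1})$. By \eqref{sum},
\[
\cE(J+G)-\cE G=(\p_t+\nabla^\perp G\cdot\nabla)\Delta J+\{J,\Delta G\}+\{J,\Delta J\}.
\]
On the support of $J$, the operator in parentheses is the time derivative at fixed $(\xi,\zeta)$, and $|\nabla^3G|\lesssim(wL)^{-1}$. Since also $|\dot\kappa|\lesssim(wL)^{-1}$, \eqref{lap} shows that the first two terms are $O((wL)^{-1}e^{-\zeta/2})$. They cost $O(L^{1/p-1})$. The last term costs $O(w^{1/p})$, as in \eqref{ends}.

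\emph{Phase 4: closing the ring.} Now $\kappa=1/L$, and $\xi$ is a periodic variable. We replace $a_0$ by $(1-\mu)a_0+\mu$. This costs $O(w^{1/p})$ and turns the middle piece into $R(x,y-100L)$. From now on the ring is steady and disjoint from everything else.

\emph{Phase 5: pulling the outer pieces together.} Put $D=L/\theta$. We replace the right piece by $J_++G_+$, where
\[
J_+=a_+(x+\pi L\mu)\Psi(y),\qquad G_+=\pi L\dot\mu\,y\,\lambda\Big(\frac{x+\pi L\mu-\pi L}{w}\Big)\chi\Big(\frac xD\Big)\chi\Big(\frac{9y}{L}\Big).
\]
Both are supported in $\{x>0\}$. For the left piece we use $J_+(-x,y)-G_+(-x,y)$, which obeys the same estimates. The function $G_+$ satisfies \eqref{Gbounds} on a set of area $O(L^2/\theta)$, so it costs $O(\theta^{-6}L^{2/p-1})$.

On the support of $J_+$ we have $G_+=\pi L\dot\mu\,y\,\chi(x/D)$. Where $x\le D$, this is exactly the translation that moves $J_+$, so only $\{J_+,\Delta J_+\}$ remains, at cost $O(w^{1/p})$. Where $x\ge D$, we have $J_+=\Psi(y)$, and the cross terms in \eqref{sum} are
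\[
\Psi'''\,\p_xG_+-\Psi'\,\p_x\Delta G_+=O\big(Lw^{-1}D^{-1}e^{-y/2}\big).
\]
They vanish for $x\ge2D$, so they cost $O(LD^{1/p-1})=O(\theta^{1-1/p}L^{1/p})$.

\emph{Phase 6: closing the jet.} The two pieces now form $a\Psi$ with $a=\lambda(|x|/w-1)$. We replace $a$ by $(1-\mu)a+\mu$, at cost $O(w^{1/p})$. This restores $\Psi$.

Since $L^{1/p-1}=\theta^7$, the total cost is
\[
\lesssim L^{1/p}\big(\theta^{1/p}+\theta^{1-1/p}+\theta\big)\lesssim L^{1/p-\sigma},\qquad\sigma=\frac{p-1}{7p}\min\Big\{\frac1p,1-\frac1p\Big\}.
\]
All changes take place within distance $O(L^{8/7})$ of the origin. The pointwise bounds follow from the estimates above.
\end{proof}

Lemma~\ref{cut} needs much free space on both sides of the jet, whereas the gap between the jet and the wall may be as thin as $1/L$. We make room by collecting the fluid in this gap from a very long stretch of the wall.

\begin{prop}\label{model}
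There is $C_0=C_0(p)>2$ such that, for large $L$, there is a smooth function $\phi$ on $\R\times\R^2$ with the following properties. It is supported in
\[
\mathcal B=\{(x,y):|(x,y)|\le L^{C_0},\ y\ge1/(4L)\},
\]
vanishes for $t\le0$, and equals $R(x,y-100L)$ for $t\ge L^{C_0}$. Moreover, $|\nabla^k\phi|\lesssim L^2$ for $k\le4$, $|\cE(\Psi+\phi)|\lesssim1$, and the cost of $\Psi+\phi$ is $\lesssim L^{1/p-\sigma}$.
\end{prop}

\begin{proof}
Let
\[
h_0(x)=L^2\chi(x)-\frac1{2L}\chi\Big(\frac{x}{2L^3}\Big),\qquad Q_0(x)=\int_0^xh_0 .
\]
The function $h_0$ is even and has mean zero, so $Q_0$ is supported in $[-4L^3,4L^3]$. All derivatives of $Q_0$, and $Q_0$ itself, are $O(L^2)$. Furthermore, $-1/(2L)\le h_0\le L^2$, and $h_0=H:=L^2-1/(2L)$ on $[-1,1]$.

Put $\ell=L^{12p/(p-1)}$ and $\eta(t)=\lambda(t)\lambda(3-t)$, and define
\[
h=\eta(t/\ell^2)\,h_0(x/\ell),\qquad Q=\ell^{-1}\eta'(t/\ell^2)\,Q_0(x/\ell),
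\]
so that $\p_xQ=\p_th$. Finally, let $c(y)=(1-\chi(4Ly))\chi(y/(2L^2))$ for $y>0$, and $c=0$ otherwise. The lifted jet is
\[
\psi_2=\Psi(y-h)+Q\,c(y).
\]

On the strip $1/(2L)\le y\le2L^2$, which contains the support of $\Psi(y-h)$, we have $c=1$. There the velocity is $(-\Psi',-\Psi'h_x+h_t)$, so the variable $z=y-h$ is transported. In the coordinates $(x,z)$, the material derivative is $\p_t-\Psi'(z)\p_x$. It annihilates the leading term $\Psi''(z)$ of the vorticity, and so
\[
\cE\psi_2=\big(\p_t-\Psi'(z)\p_x\big)\big[\Psi''(z)h_x^2-\Psi'(z)h_{xx}+h_{tx}\big]=O(L^4\ell^{-3}).
\]
Outside the strip, $\psi_2=Qc$. Since $|\p_t^i\p_x^jQ|\lesssim L^2\ell^{-1-2i-j}$ and $|c^{(k)}|\lesssim L^k$, we have $\cE\psi_2=O(L^7\ell^{-3})$ there. The residual is supported on a set of area $O(L^5\ell)$ during a time $3\ell^2$. Thus $\psi_2$ costs $O(L^{12}\ell^{1/p-1})=O(1)$.

We now define $\phi$ by
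\[
\Psi+\phi=\psi_2+\phi_1(t-\ell^2,x,y-h).
\]
For $t\le\ell^2$, the last term vanishes. For $\ell^2\le t\le2\ell^2$ and $|x|\le\ell$, we have $h=H$ and $Q=0$, so we see the flow of Lemma~\ref{cut} shifted upwards by $H$. For $t\ge2\ell^2$, the last term is a ring centered at height $100L+h(t,0)$. Near this ring, $\psi_2=x\,\p_th(t,0)$, so by \eqref{carry} it adds nothing to the residual. For $t\ge3\ell^2$ we have $h=Q=0$. The assertions follow with $C_0=1+24p/(p-1)$.
\end{proof}

\section{Detachment of the rings}

We return to the Navier--Stokes equations in $\Omega$. The next result produces a small cluster of rings, separated from the wall layer, by a force that tends to zero.

\begin{prop}\label{detach}
Let $1<p<\infty$. There are $q>p$ and $\gamma>0$, depending only on $p$ and with $q<2$ if $p<2$, such that the following holds. Let $x_0\in\p\Omega$ have inner normal $n$, and let $0<t_*<T$. For small $\nu$ there are $r_\nu\ge\sqrt\nu$, with $r_\nu\to0$, and smooth functions $\psi^\nu$ on $[0,T]\times\overline\Omega$, with $\psi^\nu|_{t=0}=0$ and $\nabla\psi^\nu|_{\p\Omega}=0$, such that:
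\begin{enumerate}[label=\textup{(D\arabic*)}]
\item\label{D1} As $\nu\to0$,
\[
\|\nabla\psi^\nu\|_{L^\infty}+\|\cN_\nu\psi^\nu\|_{L^1(0,T;L^q)}+\nu\|\nabla\Delta\psi^\nu\|_{L^\infty((0,T)\times\p\Omega)}\to0,
\]
and $\psi^\nu\to0$ in $C^\infty([0,T]\times K)$ for every compact $K\subset\Omega$.
\item\label{D2} For $t\ge t_*$ we have $\psi^\nu=\pw+\pr$, where $\pw$ is supported in $\{d\le r_\nu/10\}$ and $\pr$ in the ball $B(x_0+r_\nu n,r_\nu/10)$.
\item\label{D3} For $t\ge t_*$ we have $\|\Delta\pr(t)\|_{L^p}\ge\nu^{-\gamma}$, and $\cN_\nu\pr$ tends to zero uniformly, together with all its derivatives.
\end{enumerate}
\end{prop}

\begin{proof}
Choose Cartesian coordinates with $x_0=0$ and $n=e_2$. Near $0$, the domain is $\{x_2>\Gamma(x_1)\}$, with $\Gamma(0)=\Gamma'(0)=0$.

\emph{Step 1: parameters.} Let $C_1=5C_0+5$, and use Section~\ref{sec:wall} with $t_1=t_*/3$ and $2m\ge C_1$. Fix a multiple $\Lambda$ of $20$ so large that
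\[
\alpha:=1-\frac{\log20}{\log\Lambda}>\frac1p .
\]
Let $\delta=\sqrt\nu$ and $L=\delta^{-\eps}$, with $\eps$ to be chosen, and define the scales $b_j=100\Lambda^jL\delta$. Let $j_0$ be the least index with $b_{j_0}\ge4L^{C_0}\delta$, and let $j_1$ be the largest with $b_{j_1}\le1/L$. We will make one ring above each point $x_\xi=(\xi,\Gamma(\xi))$, where $\xi$ ranges over
\[
\Xi=\Big\{\sum_{j=j_0}^{j_1-1}k_jb_j:\ k_j\in\{0,1,\dots,\Lambda/20-1\}\Big\}.
\]
These points are at least $b_{j_0}$ apart, and
\begin{equation}\label{cantor}
\Xi\subset[0,b_{j_1}/20],\qquad \Xi/b_j\subset\mathbb Z+[0,1/20]\quad\text{for all }j\le j_1 .
\end{equation}
Their number is $N=(b_{j_1}/b_{j_0})^\alpha\gtrsim(L^{1+C_0}\delta)^{-\alpha}$. If $\eps$ is small, then $\delta^{-1/p}\le N\le\delta^{-1}$ for small $\nu$.

We fix the size $A$ of the vorticity and the size $V$ of the velocity by
\begin{equation}\label{AV}
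A\,(NL\delta^2)^{1/p}=L^{\sigma/2},\qquad V=A\delta .
\end{equation}
Then $A\ge(L\delta)^{-1/p}$ and $V\le L^{\sigma/2}\delta^{(1-1/p)^2}$. We can therefore fix $\eps=\eps(p)$ so small that, in addition,
\begin{equation}\label{room}
L^{C_1}\le A\le\delta^{-1}\quad\text{for small }\nu,\qquad VL^2\to0 .
\end{equation}
Finally, let $\gamma=\eps\sigma/5$, and choose $q$ with $p<q<p(1+\eps\sigma/4)$, and with $q<2$ if $p<2$.

Let $\pw$ be as in Lemma~\ref{wall}. Its contribution to \ref{D1} is $O(V)$. Everything that we add to it vanishes for $t\le t_1$, vanishes near $\p\Omega$, and is supported within distance $O(1/L)$ of $x_0$.

\emph{Step 2: making the rings.} For $\xi\in\Xi$, let $n_\xi$ be the inner normal at $x_\xi$, and let $O_\xi$ be the rotation taking $n_\xi$ to $e_2$. Introduce the variables
\[
s=A(t-t_1),\qquad z=O_\xi(x-x_\xi)/\delta .
\]
If $\psi=V\delta\,\tilde\psi(s,z)$, then $\cN_\nu\psi=A^2\cN_{1/A}\tilde\psi$. For $z\in\mathcal B$, we have $d/\delta=z_2+O(\delta L^{2C_0})$ in $C^3$. By \eqref{room}, the set $\mathcal B$ therefore corresponds to a compact subset of $\Omega$. These subsets are disjoint for different $\xi$.

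Up to time $t_2=t_1+L^{C_0}/A$, we define
\[
\psi^\nu=\pw+V\delta\sum_{\xi\in\Xi}\phi\big(A(t-t_1),O_\xi(x-x_\xi)/\delta\big),
\]
with $\phi$ from Proposition~\ref{model}. The added velocity is $O(VL^2)$. For $z\in\mathcal B$ and $0\le s\le L^{C_0}$, write $\pw=V\delta\,(\Psi(z_2)+e)$. By \eqref{trunc} and the smoothness of $\Theta$,
\[
\|e(s)\|_{C^3(\mathcal B)}\lesssim L^{3-2m}+L^{C_0}/A+\delta L^{2C_0}\lesssim L^{-3C_0-2}.
\]
On the same set, \eqref{sum} gives
\[
A^{-2}\big(\cN_\nu\psi^\nu-\cN_\nu\pw\big)=\cE(\Psi+\phi)+\{e,\Delta\phi\}+\{\phi,\Delta e\}-A^{-1}\Delta^2\phi .
\]
The last three terms are $O(L^{-3C_0})$, so their norm in $L^1(0,L^{C_0};L^p(\mathcal B))$ is $O(1)$. We add up the $N$ disjoint contributions and return to the original variables. By Proposition~\ref{model} and \eqref{AV}, the function $g=\cN_\nu\psi^\nu-\cN_\nu\pw$ satisfies
\[
\int_{t_1}^{t_2}\|g\|_{L^p}\diff t\lesssim A(N\delta^2)^{1/p}L^{1/p-\sigma}=L^{-\sigma/2},\qquad\int_{t_1}^{t_2}\|g\|_{L^\infty}\diff t\lesssim AL^{C_0}\le\delta^{-2}.
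\]
Interpolation and the choice of $q$ yield
\[
\int_{t_1}^{t_2}\|g\|_{L^q}\diff t\lesssim\delta^{\frac{\eps\sigma p}{2q}-2(1-\frac pq)}\to0 .
\]
At time $t_2$, the flow consists of $\pw$ and $N$ rings, centered at the points $z_\xi=x_\xi+b_0n_\xi$.

\emph{Step 3: diffusion of the rings.} For $t\ge t_2$, put $\vartheta(t)=(t-t_2)\lambda(A(t-t_2))$ and
\[
\mathcal R(t,z)=\chi\Big(\frac{|z|}{2L}\Big)\big(e^{\vartheta(t)\Delta}R\big)(z),\qquad\psi_3=V\delta\sum_{\xi\in\Xi}\mathcal R\Big(t,\frac{x-z_\xi}{\delta}\Big).
\]
Then $\pw+\psi_3$ continues $\psi^\nu$ smoothly past $t_2$, and $|\nabla\psi_3|\lesssim V$. The summands of $\psi_3$ are radial and supported in disks of radius $4L\delta=b_0/25$. These disks are disjoint from each other and from the support of $\pw$. Hence the nonlinear term vanishes, and in each disk
\[
\cN_\nu\psi_3=A\,\Delta(\p_t\mathcal R-\Delta\mathcal R).
\]
For $t\le t_2+1/A$, this is $O(A)$ on a set of total area $O(NL^2\delta^2)$, so its norm in $L^1L^q$ tends to zero. For later times $\vartheta'=1$, and only the cutoff at $2L\le|z|\le4L$ contributes. There the heat flow of $R$ and all its derivatives are $O(e^{-L})$, which is smaller than any power of $\nu$.

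By \eqref{lap}, the function $F=\Delta R$ equals $(\rho\Psi')'$, with $\rho=1-2\zeta/L$. Thus $\|F\|_{L^\infty}\lesssim1$ and $\|F\|_{L^1}+\|\nabla F\|_{L^2}^2\lesssim L$, while
\[
L^{-1}\|F\|_{L^2}^2\to2\pi\|\Theta_1''\|^2_{L^2(0,\infty)}>0 .
\]
Lemma~\ref{heat} and the smallness of the tail give $\|\Delta\mathcal R(t)\|_{L^p}\gtrsim L^{1/p}$ for all $t\in[t_2,T]$. By \eqref{AV},
\begin{equation}\label{lower}
\|\Delta\psi_3(t)\|_{L^p}\gtrsim A(NL\delta^2)^{1/p}=\nu^{-\eps\sigma/4}.
\end{equation}

\emph{Step 4: lifting the row of rings.} For small $\nu$ we have $t_2+1/A<2t_1$. Divide $[2t_1,3t_1]$ into $j_1$ equal intervals, numbered from $0$. Let $H(t)$ rise from $b_j$ to $b_{j+1}$ on the $j$-th interval, by an affine rescaling of $\lambda$. Set $H=b_0$ before $2t_1$ and $H=b_{j_1}$ after $3t_1$, and define
\[
\pr(t,x)=\psi_3\big(t,x-(H(t)-b_0)e_2\big).
\]
Since $|\Gamma'|+|n_\xi-e_2|\lesssim1/L$ in the region concerned, the ring with index $\xi$ lies in
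\begin{equation}\label{position}
\{|x_1-\xi|\le b_0/20,\quad|x_2-\Gamma(x_1)-H(t)|\le b_0/10\}.
\end{equation}

Choose a smooth $1$-periodic function $g_0$ with $g_0'=1$ on $[-\frac15,\frac15]$, and $c_0\in C_c^\infty((\frac14,3\Lambda))$ with $c_0=1$ on $[\frac12,2\Lambda]$. On the $j$-th interval, let
\[
G=\dot H\,b_j\,g_0\Big(\frac{x_1}{b_j}\Big)\,c_0\Big(\frac{x_2-\Gamma(x_1)}{b_j}\Big)\,\chi\Big(\frac{x_1}{b_{j_1}}\Big),
\]
and let $G=0$ at all other times. By \eqref{cantor} and \eqref{position}, we have $\nabla^\perp G=\dot He_2$ near every ring. The support of $G$ misses that of $\pw$. So \eqref{carry} applies to
\[
\psi^\nu=\pw+\pr+G,\qquad t\ge t_2 .
\]
We have $|\nabla^kG|\lesssim j_1b_j^{2-k}$, $|\p_t\Delta G|\lesssim j_1^2$ and $\nu\le b_j^2$. Hence $|\cN_\nu G|\lesssim j_1^2$, on a set of area $O(L^{-2})$. Since $j_1\lesssim\log L$, both $\|\cN_\nu G\|_{L^1L^q}$ and $\|\nabla G\|_{L^\infty}$ tend to zero. This completes the proof of \ref{D1}.

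With $r_\nu=b_{j_1}$, property \ref{D2} follows from \eqref{cantor} and \eqref{position}. Property \ref{D3} follows from Step 3, because $\gamma<\eps\sigma/4$.
\end{proof}

\section{Transport into the bulk}

It remains to move the cluster $\pr$. Suppose that $z(t)$ is a path with $z(t)=x_0+r_\nu n$ for $t\le t_*$, and that $G$ is a smooth stream function vanishing for $t\le t_*$. We call $G$ a \emph{carrier} along $z$ if both its support and the ball $B(z(t),r_\nu/5)$ lie in $\{d>r_\nu/10\}$, and if $\nabla^\perp G=\dot z$ on this ball. Given a carrier, we replace $\psi^\nu$ for $t\ge t_*$ by
\begin{equation}\label{final}
\hat\psi^\nu=\pw+\pr\big(t,x-z(t)+z(t_*)\big)+G,
\end{equation}
and set $\hat\psi^\nu=\psi^\nu$ for $t\le t_*$. By \eqref{carry} and \ref{D1},
\begin{equation}\label{finalres}
\|\cN_\nu\hat\psi^\nu-\cN_\nu G\|_{L^1(0,T;L^q)}\to0 .
\end{equation}
If $G=0$ and $z(t)$ is the center of a fixed ball $B$ for $t\ge\tau$, then \ref{D3} shows that $\omega^\nu=\Delta\hat\psi^\nu$ satisfies \eqref{blowup}.

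We now construct carriers. Let $Z:[0,1]\to\overline\Omega$ be a smooth curve with $Z(s)=x_0+sn$ for small $s$ and $Z(s)\in\Omega$ for $s>0$. Let $\varrho$ be smooth, with $\varrho(s)=s/4$ for small $s$ and $0<\varrho(s)\le d(Z(s))/4$ for $s>0$. For a function $s=s(t)$ with values in $[0,1]$, define
\[
G[s]=\dot s\,\mathcal G(s,x),\qquad\mathcal G(s,x)=\chi\Big(\frac{|x-Z(s)|}{\varrho(s)}\Big)\,(x-Z(s))\times Z'(s),
\]
where $a\times b=a_1b_2-a_2b_1$. Its velocity equals $\frac{\diff}{\diff t}Z(s(t))$ on $B(Z(s),\varrho(s))$. We have $|\p_s^i\nabla^k\mathcal G|\lesssim s^{1-i-k}$, and $\mathcal G$ is supported within distance $O(s)$ of $x_0$. Hence, whenever $0\le\nu\le s^2$ and $s>0$,
\begin{equation}\label{lifter}
\|\cN_\nu G[s]\|_{L^r}\lesssim s^{2/r}\Big(\frac{|\ddot s|+|\dot s|}{s}+\frac{\dot s^2}{s^2}\Big).
\end{equation}
For $r\ge2$, the right-hand side is nonincreasing in $s$ and nondecreasing in $|\dot s|$ and $|\ddot s|$.

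Given $0<\tau<T$, we take $t_*=\tau/3$. We fix a smooth nondecreasing function $s_0(t)$ that equals $0$ for $t\le t_*$, equals $e^{-1/(t-t_*)}$ just after $t_*$, and equals $1$ for $t\ge2t_*$. For $s=s_0$, the right-hand side of \eqref{lifter} is bounded and tends to zero as $t\downarrow t_*$, for every $r<\infty$.

We first record what can be done with small forces.

\begin{lem}\label{small}
Let $0<\tau<T$ and $\beta>0$. There are a ball $B$ with $\overline B\subset\Omega$ and smooth forces $f^\nu$ such that \eqref{blowup} holds for small $\nu$ and
\[
\limsup_{\nu\to0}\|f^\nu\|_{L^1(0,T;W^{1,q})}\le\beta .
\]
If $p<2$, then $B$ may instead be any prescribed ball in $\Omega$.
\end{lem}

\begin{proof}
For small $s_1>0$, let $s=r_\nu+(s_1-r_\nu)s_0$. Then $G[s]$ is a carrier along $Z(s)$, and it brings the cluster to $x_0+s_1n$ by time $2t_*$. We apply \eqref{lifter} with $r=\max\{q,2\}$, and use $s\ge s_1s_0$, $|\dot s|\le s_1|\dot s_0|$ and $|\ddot s|\le s_1|\ddot s_0|$. This gives $\|\cN_\nu G[s]\|_{L^1L^q}\lesssim s_1^{2/r}$. By \eqref{finalres}, \ref{D1} and Lemma~\ref{force}, the forces $f_\nu[\hat\psi^\nu]$ have the first asserted property if $s_1$ is small enough.

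If $p<2$, then $q<2$. Join $x_0+s_1n$ to the center of the prescribed ball by a polygonal path in $\Omega$. During $[2t_*,\tau]$, carry the cluster along its segments, one after another, by the flows $G$ of Lemma~\ref{dipole}. These flows do not depend on $\nu$, so they are carriers for small $\nu$, and $\nu\Delta^2G\to0$ uniformly. The sum of their norms $\|\cE G\|_{L^1L^q}$ can be made as small as we like.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $Z$ such that $Z(1)$ is the center of $B$.

\emph{Step 1: the limit.} Let $G=G[s_0]$, $u=\nabla^\perp G$ and $f=f_0[G]$, all of which vanish for $t\le t_*$. For $t>t_*$ they are smooth, and $u$ solves \eqref{E}. As $t\downarrow t_*$, the support of $u$ shrinks to $x_0$, and
\[
\|u\|_{L^\infty}+\|\nabla u\|_{L^r}\lesssim\dot s_0+\dot s_0s_0^{2/r-1}\to0 .
\]
Also $\|f\|_{W^{1,r}}\to0$, by \eqref{lifter} and Lemma~\ref{force}. Hence $u$ solves \eqref{E} on $[0,T]$, and (iii) holds.

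\emph{Step 2: the viscous flows.} Let $s_\nu=r_\nu+(1-r_\nu)s_0$. Then $G^\nu=G[s_\nu]$ is a carrier along $Z(s_\nu)$. Define $\hat\psi^\nu$ by \eqref{final} with this carrier, and put $u^\nu=\nabla^\perp\hat\psi^\nu$ and $f^\nu=f_\nu[\hat\psi^\nu]$. Then $u^\nu$ solves \eqref{NS} and satisfies \eqref{blowup}.

\emph{Step 3: convergence.} For every $t'>t_*$, we have $G^\nu\to G$ smoothly on $[t',T]\times\overline\Omega$. Moreover, $|\nabla G^\nu|\lesssim\dot s_0$, which is small near $t_*$. Together with \ref{D1}, this proves (ii).

Since $s_\nu\ge\max\{s_0,\sqrt\nu\}$, estimate \eqref{lifter} bounds $\cN_\nu G^\nu$ in $L^\infty(0,T;L^r)$ for every $r<\infty$, uniformly in $\nu$. By dominated convergence, $\cN_\nu G^\nu\to\cE G$ in $L^1(0,T;L^q)$. Now \eqref{finalres}, \ref{D1} and Lemma~\ref{force} give $f^\nu\to f$ in $L^1(0,T;W^{1,q})$.

On a compact set $K\subset\Omega$, the function $\mathcal G(s,\cdot)$ vanishes for small $s$. Hence $G^\nu\to G$ in $C^\infty([0,T]\times K)$. By \eqref{carry}, \ref{D1} and \ref{D3}, $\curl f^\nu=\cN_\nu\hat\psi^\nu$ converges to $\cE G=\curl f$ in the same space. This proves (i).

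Finally, the assertion for $p<2$ follows from Lemma~\ref{small} by a diagonal argument as $\beta\to0$.
\end{proof}

\begin{rem}
For $p=2$, the interior enstrophy dissipation of these flows diverges too. Indeed, $\|\nabla\mathcal R\|_{L^2}^2\lesssim L$ and
\[
L\lesssim\|\Delta\mathcal R\|_{L^2}^2\le\|\nabla\mathcal R\|_{L^2}\|\nabla\Delta\mathcal R\|_{L^2},
\]
so that $\nu\int_\tau^T\!\int_B|\nabla\omega^\nu|^2\diff x\diff t\gtrsim A^2NL\delta^2=L^\sigma\to\infty$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{generic}]
The Banach space $X=L^1(0,T;W^{1,q}(\Omega))$ embeds into $L^1(0,T;L^2(\Omega))$. For fixed $\nu$ and $f\in X$, problem \eqref{NS} has a unique Leray solution. By the usual two-dimensional energy estimate for differences \cite[Chapter III]{Te}, its vorticity $\omega^\nu[f]$ depends continuously on $f$ in $L^2((0,T)\times\Omega)$. By Fatou's lemma, the functional
\[
I_\nu(f)=\nu^{\gamma/2}\int_0^T\|\omega^\nu[f](t)\|_{L^p(\Omega_\nu)}\diff t
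\]
is lower semicontinuous on $X$. Hence the sets
\[
\mathcal O_k=\bigcup_{0<\nu<1/k}\{f\in X:I_\nu(f)>k\}
\]
are open.

To see that they are dense, let $f\in X$ and $\beta>0$. Choose $T'\in(0,T)$ with $\int_0^{T'}\|f\|_{W^{1,q}}\diff t\le\beta$. Apply Lemma~\ref{small} on $[0,T']$, with $\tau=T'/2$. In case (a) we prescribe the ball $B$. In case (b), the ball provided by the lemma lies in $\Omega_\nu$ for small $\nu$.

Let $\tilde f^\nu$ equal the resulting force on $(0,T')$, and equal $f$ afterwards. For small $\nu$ we have $\|\tilde f^\nu-f\|_X\le3\beta$. By uniqueness and \eqref{blowup},
\[
I_\nu(\tilde f^\nu)\ge\tfrac12T'\nu^{-\gamma/2}>k
\]
once $\nu$ is small enough. Thus $\mathcal O_k$ is dense, and so is $\bigcap_k\mathcal O_k$ by Baire's theorem. For (a), we also intersect over a countable base of balls.
\end{proof}

\appendix
\section{Auxiliary propositions}

\begin{lem}\label{heat}
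Let $F\in C_c^\infty(\R^2)$ satisfy $\|F\|_{L^\infty}\lesssim1$, $\|F\|_{L^1}+\|\nabla F\|_{L^2}^2\lesssim L$ and $\|F\|_{L^2}^2\gtrsim L$. Then $\|e^{t\Delta}F\|_{L^p}\gtrsim L^{1/p}$ for $0\le t\le T$.
\end{lem}

\begin{proof}
Plancherel's theorem and Jensen's inequality give
\[
\|e^{t\Delta}F\|_{L^2}^2\ge\|F\|_{L^2}^2\exp\big(-2t\|\nabla F\|_{L^2}^2/\|F\|_{L^2}^2\big)\gtrsim L .
\]
With $p'$ the conjugate exponent, $\|e^{t\Delta}F\|_{L^{p'}}\le\|F\|_{L^{p'}}\lesssim L^{1/p'}$. The claim follows from H\"older's inequality.
\end{proof}

\begin{lem}\label{dipole}
Let $1<q<2$ and $\beta>0$. Let $[z_0,z_1]$ be a segment in $\Omega$, and let $I$ be an open time interval. There are $G\in C_c^\infty(I\times\Omega)$, a radius $\varrho>0$, and a smooth path $z$ from $z_0$ to $z_1$ along the segment, constant near the ends of $I$, such that $\nabla^\perp G=\dot z$ on $B(z(t),\varrho)$ and
\[
\int_I\|\cE G\|_{L^q}\diff t\le\beta .
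\]
\end{lem}

\begin{proof}
We may assume that the segment points in the direction $e_1$. Let $k$ be the first positive zero of the Bessel function $J_1$. In polar coordinates $(r,\varphi)$, the Lamb--Chaplygin dipole \cite{MvH} has the co-moving stream function
\[
F=\frac{2J_1(kr)}{kJ_1'(k)}\sin\varphi\quad(r\le1),\qquad F=\Big(r-\frac1r\Big)\sin\varphi\quad(r\ge1).
\]
It belongs to $W^{3,\infty}_{loc}$ and satisfies $\Delta F=-k^2F\,\mathbf 1_{\{r<1\}}$. Hence $\{F,\Delta F\}=0$. It has a critical point $x_*$ in the open unit disk.

For $D\ge2$, we modify $F$ in three ways.
\begin{enumerate}
\item We multiply $F-x_2$ by $\chi(r/D)$. This makes $\{F,\Delta F\}$ of size $O(D^{-4})$ on $\{D\le r\le2D\}$.
\item Near $x_*$, we multiply $F-F(x_*)=O(|x-x_*|^2)$ by $1-\chi(|x-x_*|/\varrho')$. This keeps $\Delta F$ and $\{F,\Delta F\}$ bounded, and changes them only on a set of area $O(\varrho'^2)$.
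\item We mollify with a radial kernel, at a scale much smaller than $\varrho'$.
\end{enumerate}
Choosing $\varrho'$ and the mollification scale small, and moving $x_*$ to the origin, we obtain from $F-x_2$ a function $\Phi\in C_c^\infty(B(0,3D))$ such that $\Phi+x_2$ is constant near $0$ and
\[
\|\Delta\Phi\|_{L^q}\lesssim1,\qquad\|\{\Phi+x_2,\Delta\Phi\}\|_{L^q}\lesssim D^{2/q-4},
\]
with constants independent of $D$.

Fix a path $z$ as in the statement, and write $\dot z=W(t)e_1$. Let $a=\dist([z_0,z_1],\p\Omega)/(4D)$ and
\[
G=Wa\,\Phi\big((x-z)/a\big).
\]
Then $\nabla^\perp G=\dot z$ on a ball of fixed radius about $z(t)$, and
\[
\cE G=\dot Wa^{-1}\Delta\Phi+W^2a^{-2}\{\Phi+x_2,\Delta\Phi\},
\]
with the right-hand side evaluated at $(x-z)/a$. Therefore
\[
\int_I\|\cE G\|_{L^q}\diff t\lesssim a^{2/q-1}+a^{2/q-2}D^{2/q-4}\lesssim D^{1-2/q}+D^{-2},
\]
which tends to zero as $D\to\infty$.
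\end{proof}

\end{document}
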